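\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\Sset}{\mathcal S}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\widehat v}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pen}{\operatorname{pen}}

\title{Faster Equilibrium Computation in Continuous\\ Colonel Blotto Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuous Colonel Blotto game, two players spread divisible budgets over $n$ battlefields whose values they agree on.
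Bichler and Ghosh recently gave the first fully polynomial-time approximation scheme for arbitrary budgets and values.
On inputs of length $L$, it finds an $\eps$-Nash equilibrium in $\softO(L+\min\{n,1/\eps\}^3/\eps^6)$ bit operations.
We reduce this to $\softO(L+\min\{n,\eps^{-2/3}\}/\eps^2)$ with a Las Vegas algorithm, and to $\softO(L+\min\{n,\eps^{-2/3}\}/\eps^3)$ with a deterministic one.
The worst-case exponent of $1/\eps$ thus falls from $9$ to $8/3$.
The main step replaces their exponentially large set of candidate bids by an explicit set of polynomial size.
\end{abstract}

\section{Introduction}

The Colonel Blotto game, introduced by Borel~\cite{Bor21}, models two opponents who must commit limited resources to several contests at once.
Each player divides a budget among $n$ battlefields.
A battlefield's value goes to the higher bidder and is shared equally if the bids are equal.
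We study the classical version, with divisible budgets of arbitrary sizes and arbitrary battlefield values common to both players.

Ties make this game difficult to discretize.
Bichler and Ghosh~\cite[Proposition~5.2]{BG26a} show that an exact equilibrium on an arbitrarily fine uniform grid can leave constant regret in the continuous game.
They nevertheless obtain a fully polynomial-time approximation scheme (FPTAS), by allowing every rational bid up to an exponentially large denominator and learning over these bids implicitly.
Their running time grows as $\eps^{-6}$ for a fixed number of battlefields and as $\eps^{-9}$ in general, and they ask whether the dependence on $\eps$ can be improved.

We lower these two exponents to $2$ and $8/3$, for the same games and the same equilibrium guarantee.

\subsection{Our results}

Let $L$ be the binary input length and $k\le n$ the number of distinct battlefield values.
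Put
\[
 n_*=\min\{n,1/\eps\},\qquad k_*=\min\{k,\eps^{-2/3}\}\le n_*.
\]

\paragraph{A faster FPTAS.}
Theorem~\ref{thm:main} gives two algorithms for computing an $\eps$-Nash equilibrium.
The table lists their bit complexities, omitting an additive term $L$ and polylogarithmic factors.
\begin{center}
\begin{tabular}{llccc}
\toprule
 & & Bound & Fixed $n$ & Worst case\\
\midrule
\cite[Theorem~5.1]{BG26a} & deterministic & $n_*^3/\eps^6$ & $\eps^{-6}$ & $\eps^{-9}$\\
Theorem~\ref{thm:main} & deterministic & $k_*/\eps^3$ & $\eps^{-3}$ & $\eps^{-11/3}$\\
Theorem~\ref{thm:main} & Las Vegas & $k_*/\eps^2$ & $\eps^{-2}$ & $\eps^{-8/3}$\\
\bottomrule
\end{tabular}
\end{center}
The last bound is always at most the cube root of the first.
Our bounds also hold in the real-RAM model with $n$ in place of $L$, where the previous bound is $\softO(n+n_*^2/\eps^5)$.

\paragraph{Polynomially many candidate bids.}
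The candidate set of \cite{BG26a} has size exponential in $n_*/\eps$.
We show that $\softO(n^3/\eps^4)$ explicit bids suffice, both for the strategies and for the deviations against them (Theorem~\ref{thm:finite}).
After a suitable rescaling, each of these bids is an integer plus a short floating-point number.
Our running time depends only polylogarithmically on the size of this set.

\paragraph{Fewer distinct values.}
We reduce every game to one with $\softO(\eps^{-2/3})$ distinct values (Lemma~\ref{lem:values}).
This step moves the value vector much farther than $\eps$ in $\ell_1$ distance, so the strategies must be modified when the original values are restored.

\subsection{Further related work}

Explicit equilibria are known for two battlefields~\cite{GW50,MM15} and for equal values~\cite{Rob06}, under tie-breaking conventions that vary between papers.
Perchet, Rigollet, and Le~Gouic~\cite{PRL24} treat the games in which the General Lotto marginals can be coupled within the budgets, and \cite{BG26a} solves these games exactly in linear time in the real-RAM model.
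To our knowledge, the FPTAS of \cite{BG26a} is the only earlier one that covers all budgets and common values.

The discrete game can be solved exactly in time polynomial in $n$ and the budgets~\cite{ADH19,BDD17}.
Beaglehole et al.~\cite{BHK23} approximate it in time $\softO(n^4/\eps^6)$, with polylogarithmic dependence on the budgets.
These guarantees cover only integer deviations.
Discrete games with player-specific values or with three players are PPAD-hard at inverse-polynomial accuracy~\cite{BG26b}; see also~\cite{PK26}.

Several ideas below come from \cite{BG26a}: computing the two strategies separately, enforcing feasibility through penalties on threshold tests, reassigning rescaled bids among battlefields of small value, and perturbing a deviation to remove ties.
Our learning rule is a version of mirror prox~\cite{Nem04,JNT11}, analyzed as in~\cite{RS13}, with an adaptive discretization in the spirit of~\cite{KSU08}.
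Solving games by sampling from exponential weights goes back to~\cite{GK95}.
Rejection sampling against stale weights is used in~\cite{BGJ23}.

\section{Model and preliminaries}

Players $A$ and $B$ have budgets $1$ and $b\in(0,1]$.
The battlefield values $v_1,\dots,v_n$ are positive and sum to one.
A player with budget $c$ chooses an allocation in $\X(c)=\{x\in\R_{\ge0}^n:\sum_ix_i\le c\}$.
Let $h(s,t)$ be $1$, $1/2$, or $0$ according as $s>t$, $s=t$, or $s<t$.
Allocation $x$ earns $\sum_iv_ih(x_i,y_i)$ against allocation $y$.
Multiplying all bids and budgets by the same positive number changes no payoff.

A pair of mixed strategies is an $\eps$-Nash equilibrium if no feasible deviation increases a player's expected payoff by more than $\eps$.
For a mixed strategy $\mu$, define
\[
 U_v(\mu;c)=\sup_{y\in\X(c)}\ \E_{x\sim\mu}\sum_iv_ih(y_i,x_i).
\]
The payoffs sum to one, so feasible strategies $\mu_A,\mu_B$ form an $\eps$-Nash equilibrium whenever
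\begin{equation}\label{eq:security}
 U_v(\mu_A;b)+U_v(\mu_B;1)\le1+\eps .
\end{equation}
Replacing $v$ by $w$ changes $U_v(\mu;c)$ by at most $\sum_i|v_i-w_i|$.
For a real number $z$, we write $\|z\|$ for its distance to the nearest integer.

\paragraph{Input, output, and running time.}
The values, the ratio $b$, and $\eps\in(0,1)$ are rational, with total binary length $L$.
We count bit operations on a machine with indexed memory and fair random bits.
The notation $\softO$ hides factors polylogarithmic in $L$ and $1/\eps$.
As in \cite{BG26a}, the output is a description of each strategy from which rational allocations can be sampled, and every sample must be feasible.
A Las Vegas algorithm always returns a correct output, and its time bound holds in expectation.

\section{Technical overview}

\paragraph{Locating the bids that need high precision.}
By Dirichlet's approximation theorem, we can rescale the game so that both budgets are within $O(\eps)$ of integers of size $O(1/\eps)$.
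One budget is then slightly below an integer and the other is slightly above.
Round an allocation randomly to an integer vector.
The first player can save budget by moving slightly \emph{away} from this vector, and the second by moving slightly \emph{toward} it.
These two motions are inverse to each other, so their effects on the payoffs nearly cancel in a minimax argument.
Randomizing the length of the motion also absorbs any error that is small relative to the distances from the bids to the integers.
Hence high absolute precision is needed only near the integers, and a floating-point representation provides it.

\paragraph{Learning without a knapsack oracle.}
We place the battlefields at the leaves of a binary tree.
At each internal node, one agent chooses how much to send to the two children, and another checks that the node receives enough to cover this.
All agents learn simultaneously for $\softO(1/\eps)$ rounds.
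Each uses a grid that it refines only where its payoffs vary, which requires $\softO(1/\eps)$ grid points and hence $\softO(1/\eps^2)$ pairs of amounts.
Visiting every pair in every round gives the deterministic bound.
The randomized algorithm instead samples $\softO(1/\eps)$ pairs per round from a quadtree.
The weights change along monotone staircases, each of which cuts only $\softO(1/\eps)$ quadtree cells.

\paragraph{Sharing work between battlefields.}
Subtrees with equal values can share their agents, so the cost depends on the number of distinct values.
We round every value below $\gamma^2$ to relative precision $\gamma^2$, leaving $\softO(\gamma^{-2})$ distinct values.
To undo this, we reassign a fraction $\gamma$ of the bids on these battlefields in a way that respects the budget in expectation.
Enforcing the budget exactly sacrifices a few of these battlefields.
We concentrate all reassignments in an event of probability $2\gamma$, so the expected loss is only $\softO(\gamma^3)$.

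\section{A faster approximation scheme}

\begin{theorem}\label{thm:main}
Consider a Colonel Blotto game with a rational budget ratio and $n$ common rational battlefield values, of which $k$ are distinct.
Let $0<\eps<1$ be rational and $k_*=\min\{k,\eps^{-2/3}\}$.
Descriptions of strategies forming an $\eps$-Nash equilibrium can be computed
\begin{enumerate}
\item[(a)] by a Las Vegas algorithm in $\softO(L+k_*/\eps^2)$ expected bit operations, and
\item[(b)] by a deterministic algorithm in $\softO(L+k_*/\eps^3)$ bit operations.
\end{enumerate}
In both cases, every draw of an allocation uses $O(\log(n/\eps))$ random bits and $\softO(n(L+1/\eps))$ bit operations, including writing its coordinates.
\end{theorem}

For $n=1$, bidding the whole budget is optimal, so assume $n\ge2$.
Fix a power of two $\delta$ with $\eps/64<\delta\le\eps/32$.

\paragraph{Algorithm overview.}
Section~\ref{sec:values} rounds the values.
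Section~\ref{sec:bids} adjusts the budgets and defines a finite game for each player.
Section~\ref{sec:learn} solves these games, and Section~\ref{sec:transfer} returns to the original budgets.
Appendix~\ref{app:draws} gives the data structures.

\subsection{Reducing the number of distinct values}\label{sec:values}

As in \cite{BG26a}, we first give the values a small common denominator.
Let $Q=\sum_i\lceil nv_i/\delta\rceil$ and $w_i=\lceil nv_i/\delta\rceil/Q$.
Then $n/\delta\le Q\le n/\delta+n$, and $\sum_i|w_i-v_i|\le2(Q-n/\delta)/Q\le2\delta$.

Let $\gamma\le1/2$ be the largest power of two satisfying $8(\ell+1)\gamma^3\le\delta$, where $\ell=2\log_2(1/\gamma)$.
Thus $\gamma^{-2}=\softO(\eps^{-2/3})$.
Let $G=\{i:w_i\le\gamma^2\}$.
For $i\in G$, round the integer $Qw_i$ down to its leading $\ell+2$ binary digits, losing at most a fraction $\gamma^2/2$.
Multiply these numbers by a common factor so that their sum is $\sum_{i\in G}w_i$, and call the results $\hv_i$.
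Outside $G$, put $\hv_i=w_i$.
Then
\begin{equation}\label{eq:close}
 |w_i/\hv_i-1|\le\gamma^2\quad\text{and}\quad \hv_i\le2\gamma^2\qquad(i\in G).
\end{equation}
The vector $\hv$ sums to one and has a common denominator of at most $Q^2$.
It has $O(\gamma^{-2}\log Q)$ distinct entries.
Equal values stay equal under both roundings, so the number of distinct entries is $\softO(k_*)$.

To undo the second rounding, we need to turn an expected budget constraint into a hard one.
The next lemma does this with the halving method of discrepancy theory.

\begin{lemma}\label{lem:hard}
Let $\mathcal D_i$, $i\in G$, be finitely supported distributions on $[0,\infty)$ whose means sum to at most $c$.
Using $\ell$ random bits, one can draw $(X_i)_{i\in G}\ge0$ with $\sum_iX_i\le c$ such that, for all nondecreasing functions $f_i:[0,\infty)\to[0,a_i]$,
\[
 \sum_i\E f_i(X_i)\ge\sum_i\E_{\mathcal D_i}f_i-\ell\max_ia_i-2^{-\ell}\sum_ia_i .
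\]
\end{lemma}

\begin{proof}
For each $i$, maintain an interval $I_i$, initially $[0,1]$, and let $m_i$ be the average over $I_i$ of the quantile function of $\mathcal D_i$.
The averages over the two halves of $I_i$ are $m_i\pm d_i$, where $0\le d_i\le m_i$.
Initially every coordinate is live.

Repeat the following step $\ell$ times.
Discard a live coordinate $i^*$ with the largest $d_i$, if any remains.
Sort the other live coordinates by $d_i$ and give them alternating signs.
Give all discarded coordinates a plus sign.
With probability $1/2$, reverse all signs.
Then replace each $I_i$ by its upper or lower half according to its sign.
The alternating sum has absolute value at most $d_{i^*}\le m_{i^*}$, so the sum of $m_i$ over the live coordinates does not increase.

At the end, a live coordinate bids the quantile at the left endpoint of $I_i$, where the quantile at zero is zero.
A discarded coordinate bids zero.
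The total is at most $c$.
Each final $I_i$ is uniform among $2^\ell$ equal intervals, so by monotonicity, using left endpoints loses at most $2^{-\ell}a_i$ in expectation.
Discarding loses at most $\ell\max_ia_i$ in total.
\end{proof}

\begin{lemma}\label{lem:values}
There is a random map $\mathcal L$ on allocations that never increases the total bid and satisfies
\[
 U_v(\mathcal L(\mu);c)\le U_{\hv}(\mu;c)+3\delta
\]
for every strategy $\mu$ and every $c\ge0$.
Evaluating it takes $O(\log(1/\delta))$ random bits and $\softO(n)$ arithmetic operations.
\end{lemma}

\begin{proof}
It suffices to prove $U_w(\mathcal L(\mu);c)\le U_{\hv}(\mu;c)+\delta$.
Bids outside $G$ are unchanged, so assume $G\ne\emptyset$ and let all indices range over $G$.
Put $V=\sum_iw_i=\sum_i\hv_i$, and define $r_i$ by $\hv_i=(1-\gamma)w_i+\gamma r_i$.
By \eqref{eq:close}, $r_i=\hv_i(1+e_i)$ with $|e_i|\le\gamma$ and $\sum_i\hv_ie_i=0$.
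Using $1/(1+e_i)\le1-e_i+2e_i^2$, we obtain
\begin{equation}\label{eq:second}
 \sum_jr_j=V,\qquad
 \frac1V\sum_j\frac{r_j^2}{\hv_j}\le1+\gamma^2,\qquad
 \frac1V\sum_i\frac{w_i\hv_i}{r_i}\le(1+\gamma^2)(1+2\gamma^2).
\end{equation}
Define the scale factors $z_{ij}=(1+\gamma^2)w_i\hv_i/(r_ir_j)$.

\emph{Meeting the budgets in expectation.}
Given an allocation $x$ and an opposing allocation $y$, define marginal distributions by
\[
 X_i=\begin{cases}
 x_i&\text{w.p. }1-\gamma,\\
 z_{ij}x_j&\text{w.p. }(1-4\gamma^2)\gamma r_j/V\ \ (j\in G),\\
 0&\text{w.p. }4\gamma^3,
 \end{cases}
 \qquad
 Y_j=\begin{cases}
 y_j&\text{w.p. }(1-\gamma)w_j/\hv_j,\\
 y_i/z_{ij}&\text{w.p. }\gamma w_ir_j/(V\hv_j)\ \ (i\in G).
 \end{cases}
\]
By \eqref{eq:second}, the coefficient of $x_j$ in $\sum_i\E X_i$ is at most
\[
 1-\gamma+\gamma(1-4\gamma^2)(1+\gamma^2)^2(1+2\gamma^2)\le1,
\]
and the coefficient of $y_i$ in $\sum_j\E Y_j$ is at most $((1-\gamma)w_i+\gamma r_i)/\hv_i=1$.
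Neither expected total increases.
Moreover, $h(y_i,z_{ij}x_j)=h(y_i/z_{ij},x_j)$, so
\begin{equation}\label{eq:adjoint}
\begin{aligned}
 \sum_iw_i\E h(y_i,X_i)
 &\le(1-\gamma)\sum_iw_ih(y_i,x_i)+\sum_{i,j}\frac{\gamma w_ir_j}{V}h(y_i,z_{ij}x_j)+4\gamma^3\\
 &=\sum_j\hv_j\E h(Y_j,x_j)+4\gamma^3 .
\end{aligned}
\end{equation}

\emph{Meeting the budgets on every draw.}
The distribution of $X_i$ is a mixture of the point $x_i$, with weight $1-2\gamma$, and a distribution $\mathcal D_i$, with weight $2\gamma$.
The means of the $\mathcal D_i$ sum to at most $\sum_ix_i$.
Let $\mathcal L(x)$ be $x$ with probability $1-2\gamma$, and otherwise the output of Lemma~\ref{lem:hard}.
Since $\gamma r_j/\hv_j\le2\gamma$, the same procedure turns the $Y_j$ into a random allocation $y'$ that spends no more than $y$ and does not depend on $x$.

On each side, this costs at most $2\gamma(2\ell\gamma^2+\gamma^2)$ in payoff.
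By \eqref{eq:adjoint}, the payoff of $y$ against $\mathcal L(x)$ under $w$ exceeds that of $y'$ against $x$ under $\hv$ by at most $4\gamma^3+4(2\ell+1)\gamma^3\le\delta$.
Average over $x\sim\mu$ and take the supremum over $y$.

To evaluate $\mathcal L$, sort the ratios $x_j/r_j$ once and compute the prefix sums of $r_j$ and of $x_j$ in this order.
Every quantile and interval average of every $\mathcal D_i$ is then found by binary search.
\end{proof}

\subsection{A polynomial set of candidate bids}\label{sec:bids}

We now use the values $\hv$ and count ties against the player whose strategy we compute.
Write
\[
 \phi(x,y)=\sum_i\hv_i\ind\{x_i>y_i\},\qquad
 \Phi(\mu;c)=\inf_{y\in\X(c)}\E_{x\sim\mu}\phi(x,y),
\]
so that $U_{\hv}(\mu;c)\le1-\Phi(\mu;c)$.

\paragraph{Rescaling the budgets.}
Let $q/N$ be the last continued-fraction convergent of $b/(1+b)$ with $N\le1/\delta$.
Then $\tau=Nb/(1+b)-q$ satisfies $|\tau|\le\delta$.
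Multiply both budgets by $N/(1+b)$.
With $p=N-q$, the budgets of $A$ and $B$ become $p-\tau$ and $q+\tau$.

Set $\omega=\delta/n$ and $\kappa=\omega^2/48$.
Let $M$ and $H$ be the least powers of two with $M\ge8n/\kappa$ and $H\ge(n+2)M$, and put $\sigma_0=H^{-1/\delta}$.
The construction needs a nonzero offset from the integers, so define
\[
 \sigma=\max\{|\tau|,\sigma_0\}\le\delta,\qquad
 \tau'=\begin{cases}\sigma,&\tau\ge0,\\-\sigma,&\tau<0.\end{cases}
\]
The \emph{working budgets} are $c_A=p-\tau'$ and $c_B=q+\tau'$.
Both lie in $(0,N)$, since $p\ge1$ always and $q\ge1$ when $\tau<0$.

\paragraph{Floating-point bids.}
Let $E=\log_2(M/\sigma_0)=\softO(1/\eps)$, and define
\[
 \F=\bigl\{z\ge0:\ z\in2^{-e}\mathbb Z\text{ and }\|z\|\le M2^{-e}\text{ for some integer }0\le e\le E\bigr\}.
\]
The \emph{candidate bids} are $\Sset=\F\cap[0,N]$.
There are $O(NME)=\softO(n^3/\eps^4)$ of them.

Rounding any $z\ge0$ up or down to $\F$ changes it by at most $(2/M)(\|z\|+\sigma)$.
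To see this, take the largest $e\le E$ with $\|z\|\le M2^{-e}$.
Rounding $z$ in either direction to a multiple of $2^{-e}$ gives an element of $\F$, and either $e=E$ or $2^{-e}<2\|z\|/M$.

\paragraph{Floating-point budget tests.}
We add bids along a fixed binary tree.
Partition the battlefields of each value into \emph{blocks} whose sizes are distinct powers of two.
Build a complete binary tree on each block, and join the blocks by a balanced binary tree.
The result has depth at most $2\lceil\log_2n\rceil$.

For $x\in\R^n_{\ge0}$, obtain $\Sigma^\uparrow(x)$ by rounding each coordinate up to $\F$ and adding along the tree, rounding up after each addition.
Define $\Sigma^\downarrow(x)$ in the same way with downward rounding.

\begin{lemma}\label{lem:sum}
Both $\Sigma^\uparrow(x)$ and $\Sigma^\downarrow(x)$ are within $\kappa(\sum_i\|x_i\|+\sigma)$ of $\sum_ix_i$.
\end{lemma}

\begin{proof}
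Let $\mathcal E$ be the sum of the absolute errors of the $2n-1$ roundings.
Each number being rounded is within $\mathcal E$ of a sum of coordinates of $x$, so its distance to the integers is at most $\sum_i\|x_i\|+\mathcal E$.
Hence $\mathcal E\le(4n/M)(\sum_i\|x_i\|+\mathcal E+\sigma)$.
The claim follows from $4n/M\le\kappa/2\le1/2$.
\end{proof}

For a player with working budget $c$, call $x\in\Sset^n$ \emph{safe} if $\Sigma^\uparrow(x)\le c$, and \emph{admissible} if $\Sigma^\downarrow(x)\le c$.
Every safe vector is feasible.
Rounding a feasible $y$ down gives an admissible vector and leaves $\phi(x,y)$ unchanged for all $x\in\Sset^n$.
Thus admissible vectors cover all continuous deviations.

Let $\val_A$ be the value of the finite zero-sum game in which $A$ chooses a safe $x$, player $B$ chooses an admissible $y$, and $A$ receives $\phi(x,y)$.
Define $\val_B$ with the roles exchanged.
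In each game, both the ties and the rounding errors favor the opponent.
The following theorem shows that these concessions cost little.

\begin{theorem}\label{thm:finite}
$\val_A+\val_B\ge1-12\delta$.
\end{theorem}

\begin{proof}
Define
\[
 \X^\pm(c)=\Bigl\{x\in\R_{\ge0}^n:\sum_ix_i\le c\pm\kappa\Bigl(\sum_i\|x_i\|+\sigma\Bigr)\Bigr\}.
\]
By Lemma~\ref{lem:sum}, admissible vectors lie in $\X^+(c)$, and rounding up a vector in $\X^-(c)$ gives a safe vector.
We construct a random motion from the first set to the second.

Each working budget is $c=a\pm\sigma$ for an integer $a$.
Call the player with the minus sign \emph{short} and the other \emph{long}.
Draw $\theta$ uniformly from $[0,1)$ and, independently, $\Lambda$ uniformly from $[1+\omega,1+2\omega]$.
Let $\lambda=\Lambda$ for the short player and $\lambda=1/\Lambda$ for the long player.
For $x\in\X^+(c)$ with $\sum_ix_i\ge c$, use systematic sampling~\cite{Mad49} to define
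\[
 j_i=\lfloor\theta+x_1+\dots+x_i\rfloor-\lfloor\theta+x_1+\dots+x_{i-1}\rfloor,
 \qquad o_i=x_i-j_i,
\]
and set
\begin{equation}\label{eq:motion}
 x_i'=j_i+\lambda o_i+4\kappa(\sigma-|o_i|).
\end{equation}
Each $j_i$ is distributed as $\lfloor x_i+\theta\rfloor$.
Also, $\|x_i\|\le|o_i|<1$ and $|x_i'-x_i|\le2\omega+4\kappa\le3\omega$.

\emph{Step 1: $x'\in\X^-(c)$ with probability at least $1-5\delta$.}
If $j_i=0$, then $o_i\ge0$ and $x_i'\ge0$.
A negative coordinate therefore requires $x_i<3\omega$ and $j_i=1$.
The probability that some coordinate is negative is at most $3n\omega=3\delta$.

Next, $|\sum_ix_i-a|\le\sigma+\kappa n\le2\delta$, so $\sum_ij_i=a$ with probability at least $1-2\delta$.
Assume this equality and put $t=\sum_i|o_i|$.
Then
\[
 \sum_io_i\le(c-a)+\kappa(t+\sigma),\qquad
 \sum_i\|x_i'\|\le\sum_i|x_i'-j_i|\le2t+\sigma .
\]
For either player, $\lambda\le2$ and $\lambda(c-a)\le(c-a)-\omega\sigma/2$.
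Consequently,
\begin{align*}
 \sum_ix_i'+\kappa\Bigl(\sum_i\|x_i'\|+\sigma\Bigr)
 &\le c-\frac{\omega\sigma}{2}+2\kappa(t+\sigma)+4\kappa(n\sigma-t)+2\kappa(t+\sigma)\\
 &=c-\sigma\Bigl(\frac\omega2-4\kappa(n+1)\Bigr)\le c .
\end{align*}

\emph{Step 2: the two motions nearly cancel.}
Fix such vectors $x$ for the short player and $y$ for the long player.
We claim that, for every $i$,
\begin{equation}\label{eq:cancel}
 \Prob(x_i'>y_i)+\Prob(y_i'>x_i)\ge1-4\omega .
\end{equation}
If $|x_i-y_i|>3\omega$, one of the two events is certain.
Otherwise, we may couple the two marginal distributions as we like.
Use the same $\Lambda$, and use the integers $\lfloor x_i+\theta\rfloor$ and $\lfloor y_i+\theta\rfloor$ with the same $\theta$.
With probability at least $1-3\omega$, these integers have a common value $j$.
Condition on such a $\theta$, and write $o=x_i-j$ and $o'=y_i-j$.
If both events fail, \eqref{eq:motion} and $\sigma>0$ give
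\[
 \Lambda o-4\kappa|o|<o',\qquad o'/\Lambda-4\kappa|o'|<o .
\]
Hence $|o'-\Lambda o|<8\kappa\max\{|o|,|o'|\}$.
This forces $o\ne0$ and $|o'|\le3|o|$, so $|\Lambda-o'/o|<24\kappa$.
That has probability at most $48\kappa/\omega=\omega$, which proves \eqref{eq:cancel}.

\emph{Step 3: minimax.}
The minimax theorem for finite games gives a random admissible $y$ for $B$ against which every safe vector of $A$ earns at most $\val_A$.
It also gives a random admissible $x$ for $A$ against which every safe vector of $B$ earns at most $\val_B$.
Take them independent.
If a vector spends less than its working budget, raise one coordinate until it spends exactly that budget.
This preserves both payoff bounds and membership in $\X^+$.

Now let $A$ play $x'$ rounded up if $x'\in\X^-(c_A)$, and the zero vector otherwise.
This is a distribution on safe vectors, so Step~1 gives $\val_A\ge\E\phi(x',y)-5\delta$.
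Likewise, $\val_B\ge\E\phi(y',x)-5\delta$.
By \eqref{eq:cancel}, the two expectations sum to at least $1-4\omega\ge1-2\delta$.
\end{proof}

\subsection{Computing the strategy distributions}\label{sec:learn}

Fix one of $A$ and $B$ as \emph{the player}, and let $\val$ be the value of its finite game.
Let $c'$ be the working budget of the other, \emph{the opponent}.

\begin{lemma}\label{lem:solve}
One can compute a description of a distribution $\mu$ on safe vectors with $\Phi(\mu;c')\ge\val-\delta$.
This takes $\softO(L+k_*/\eps^2)$ expected bit operations by a Las Vegas algorithm, or $\softO(L+k_*/\eps^3)$ deterministically.
A draw from $\mu$, in floating-point form, takes $O(\log(n/\eps))$ random bits and $\softO(n)$ bit operations.
\end{lemma}

\paragraph{An auxiliary game on the tree.}
For a node $u$, let $V_u$ be the total value of the leaves below it.
Each of the two sides has the following agents, and an agent $a$ at $u$ has weight $V_a=V_u$.
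\begin{itemize}
\item At every internal node $u$, a \emph{splitter} chooses the \emph{supplies} $s_{u'},s_{u''}\in\Sset$ of the two children.
The \emph{demand} of $u$ is $d_u=s_{u'}\oplus s_{u''}$.
Here $\oplus$ is addition followed by rounding to $\F$, upward on the player's side and downward on the opponent's.
\item At every internal node $u$ other than the root, an \emph{auditor} chooses a threshold $z_u\in\Sset$.
\end{itemize}
At the root, $s_u$ and $z_u$ are both fixed to the side's working budget rounded down to $\F$.
The total weight of all agents is at most $W=8\lceil\log_2n\rceil$.
Put $\pen_u=\ind\{d_u>z_u\}-\ind\{s_u>z_u\}$.
With superscripts for the player and the opponent, define
\[
 \Pi=\sum_i\hv_i\ind\{s_i^{\rm P}>s_i^{\rm O}\}-\sum_uV_u\pen_u^{\rm P}+\sum_uV_u\pen_u^{\rm O},
\]
where $u$ ranges over the internal nodes.
The player's splitters and the auditors on the opponent's side maximize $\Pi$.
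The remaining agents minimize it.

Each indicator in $\Pi$ involves at most one agent from each team, and its coefficient is at most the weight of every agent involved.
Each agent appears in at most three indicators.
When the other agents use fixed distributions, the objective of agent $a$ is, up to an additive constant, $V_a$ times a function
\begin{equation}\label{eq:form}
 g(s,s')=f^1(s)+f^2(s')-f^3(s\oplus s'),
\end{equation}
where $f^1,f^2,f^3$ are nondecreasing with values in $[0,1]$.
For a splitter, this is immediate from the definition of $\Pi$.
For an auditor, identify the threshold $z$ with the pair $(z,0)$, and take $f^1(z)=\Prob(s_u\le z)$, $f^2=0$, and $f^3(z)=\Prob(d_u\le z)$.
A nonzero second coordinate never helps an auditor, and the algorithm below never gives it one.

In each of $T$ rounds, every agent plays the uniform distribution on a list of $2m$ pairs.
Let $g_t^a$ be its function \eqref{eq:form} against the other lists in round $t$, and let $\widehat\pi_t^a$ be the distribution it plays.
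The total average regret is
\[
 R=\frac1T\sum_aV_a\Bigl(\max_{(s,s')\in\Sset^2}\sum_tg_t^a(s,s')-\sum_t\E_{\widehat\pi^a_t}g_t^a\Bigr).
\]

\begin{lemma}\label{lem:assemble}
We have $R\ge0$.
By sorting the splitters' lists, one obtains an implicit list of $J=2mT$ safe vectors whose uniform distribution $\mu$ satisfies $\Phi(\mu;c')\ge\val-R$.
\end{lemma}

\begin{proof}
Concatenate each agent's lists over the rounds.
Let $\Pi^+$ be the best payoff of the maximizers against the minimizers' concatenated lists, and let $\Pi^-$ be the least payoff that the minimizers can achieve against the maximizers' lists.
No term of $\Pi$ involves two agents of one team, so $R=\Pi^+-\Pi^-\ge0$.

Fix a side.
Each internal node $u$ has $J$ demands from its own splitter and $J$ supplies from its parent's splitter; at the root the supplies are constant.
Let $\Delta_u$ be the largest average penalty at $u$ over the allowed thresholds.
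The largest allowed threshold gives a nonnegative penalty, so $J\Delta_u$ is a nonnegative integer.

We match the demands bijectively to the supplies so that at most $J\Delta_u$ demands exceed their supplies.
At the root, any matching works.
Elsewhere, sort both in decreasing order.
Fewer than $r$ supplies exceed the $r$th supply, so fewer than $r+J\Delta_u$ demands do.
We can therefore match the $(r+J\Delta_u)$th demand to the $r$th supply, with indices taken cyclically.

Starting from an entry of the root's list and following the matchings gives a bid at every leaf.
Replace by zero all bids below any node whose demand exceeds its supply.
By induction from the leaves, the rounded sum below each node is then at most its supply.
We obtain a uniform distribution $\mu$ on $J$ safe vectors for the player, and a uniform distribution $\nu$ on $J$ admissible vectors for the opponent.
Before the replacements, their marginals are those of the leaf supplies.
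The replacements cost a side at most $\sum_uV_u\Delta_u$ in payoff against any opposing vector.

Let $y$ be admissible.
The opponent's splitters can play the rounded partial sums of $y$, making all their penalties zero.
If the auditors on the player's side also respond optimally, we get $\Pi^-\le\E_{x\sim\mu}\phi(x,y)$.
Hence $\Pi^-\le\Phi(\mu;c')$.
In the same way, $\Pi^+\ge\E_{y\sim\nu}\phi(x,y)$ for every safe $x$, so $\Pi^+\ge\val$.
\end{proof}

\paragraph{Adaptive grids.}
Let $D=\lceil\log_2|\F\cap[0,2N]|\rceil=O(\log(n/\eps))$.
Repeatedly bisecting the ordered set $\Sset$ into parts of nearly equal cardinality gives a \emph{bisection tree} of depth at most $D$.
Each agent keeps two partitions of $\Sset$ into intervals of this tree, one for each coordinate.
Both are initially trivial.

Let $f_t^1,f_t^2,f_t^3$ be the agent's functions in round $t$.
After that round, for $j=1,2$, the agent repeatedly bisects any interval $I$ of partition $j$ with
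\[
 \sum_{r\le t}\bigl(f_r^j(\max I)-f_r^j(\min I)\bigr)>1 .
\]
Each cumulative function increases by at most $T$ across $\Sset$.
Thus at most $T$ intervals are ever bisected at each depth, and each partition has at most $K=DT+1$ intervals.
Write $[s]_t$ for the minimum of the interval containing $s$ at the start of round $t$, in the relevant partition.
These minima are the \emph{active points}, and pairs of them are the \emph{active pairs}.

\paragraph{The learning rule.}
Let $\eta=1/3$.
In round $t$, give each $(s,s')\in\Sset^2$ the weight
\begin{equation}\label{eq:weights}
 \exp\Bigl(\eta\sum_{r<t}\bigl(f_r^1([s]_r)+f_r^2([s']_r)-f_r^3([s]_t\oplus[s']_t)\bigr)\Bigr).
\end{equation}
Let $Z_t$ be the total weight, and let $\rho_t$ be the distribution of the active pair $([s]_t,[s']_t)$ under the normalized weights.
The round has two steps, each performed by all agents.
\begin{enumerate}
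\item Choose a trial list of $2m$ active pairs whose uniform distribution $\widehat\rho_t$ approximates $\rho_t$.
Let $\bar g_t$ be the function \eqref{eq:form} against the other agents' trial lists.
\item Let $\pi_t$ be proportional to $\rho_te^{\eta\bar g_t}$.
Play a list of $2m$ active pairs whose uniform distribution $\widehat\pi_t$ approximates $\pi_t$.
\end{enumerate}
Define the \emph{test distance} between two distributions as the largest difference in probability over the sets $\{s\ge z\}$, $\{s'\ge z\}$, and $\{s\oplus s'\ge z\}$.
Let $\bar\xi_t$ be the test distance between $\widehat\rho_t$ and $\rho_t$, and $\xi_t$ that between $\widehat\pi_t$ and $\pi_t$.

\begin{lemma}\label{lem:regret}
For every choice of the lists,
\[
 R\le\frac{10WD}{T}+\frac1T\sum_aV_a\sum_t
 \Bigl(\tfrac92\bigl((\bar\xi^a_t)^2+(\xi^a_t)^2\bigr)+\E_{\pi^a_t}g^a_t-\E_{\widehat\pi^a_t}g^a_t\Bigr).
\]
\end{lemma}

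\begin{proof}
Fix an agent and a point $s$.
The point lies in at most $D$ tree intervals with more than one element.
Over the rounds in which one such interval belongs to partition $j$, the differences $f_t^j(s)-f_t^j([s]_t)$ sum to at most $2$: at most $1$ before the last such round, by the bisection rule, and at most $1$ in that round.
Since $f_t^3$ is nondecreasing, a single term of $Z_{T+1}$ gives
\begin{equation}\label{eq:lower}
 \ln Z_{T+1}\ge\eta\Bigl(\max_{s,s'}\sum_tg_t(s,s')-4D\Bigr).
\end{equation}

Refinement can only increase $[s]_t\oplus[s']_t$, so $Z_{t+1}\le Z_t\,\E_{\rho_t}e^{\eta g_t}$.
Let $\beta_t$ be the total variation distance between $\pi_t$ and $\rho_t$.
Pinsker's inequality and Hoeffding's lemma give
\begin{equation}\label{eq:upper}
\begin{aligned}
 \ln\E_{\rho_t}e^{\eta g_t}
 &=\eta\E_{\pi_t}\bar g_t-\operatorname{KL}(\pi_t\,\|\,\rho_t)+\ln\E_{\pi_t}e^{\eta(g_t-\bar g_t)}\\
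 &\le\eta\E_{\pi_t}g_t-2\beta_t^2+\tfrac12\eta^2\|g_t-\bar g_t\|_\infty^2 .
\end{aligned}
\end{equation}

Let $e^a$ be the test distance between the two lists of agent $a$ in round $t$, so $e^a\le\beta_t^a+\bar\xi_t^a+\xi_t^a$.
An indicator shared by $a$ and $a'$ contributes at most $\min\{V_a,V_{a'}\}e^{a'}/V_a$ to $\|g_t^a-\bar g_t^a\|_\infty$.
Each agent appears in at most three indicators, so the Cauchy--Schwarz inequality yields
\[
 \sum_aV_a\|g_t^a-\bar g_t^a\|_\infty^2\le9\sum_aV_a(e^a)^2
 \le27\sum_aV_a\bigl((\beta_t^a)^2+(\bar\xi_t^a)^2+(\xi_t^a)^2\bigr).
\]
Sum \eqref{eq:upper} over the rounds and over the agents with weights $V_a$.
Since $27\eta^2/2=3/2\le2$, the terms involving $\beta_t^a$ have a nonpositive sum.
Combine the result with \eqref{eq:lower} and $\ln Z_1\le2D$, and divide by $\eta T$.
\end{proof}

\paragraph{Sharing agents.}
Call two agents \emph{twins} if they have the same side and role and lie at the same depth of the same block.
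An agent above the blocks has no other twin.
There are $\softO(k_*)$ classes of twins, and agents that share an indicator belong to different classes.

All agents in a class use the same lists.
To form a list, the class selects $m$ pairs and writes each twice.
A splitter inside a block exchanges the two coordinates in the second copy.
By induction on the steps, twins have identical functions and partitions, and every splitter inside a block has $f^1=f^2$.
Such a splitter's distributions $\rho_t$ and $\pi_t$ are therefore symmetric.
For these distributions, adding the exchanged copies introduces no bias and does not increase the test distance.

It remains to select the $m$ pairs.
Appendix~\ref{app:draws} proves the following lemma.
Let $T$ be the least power of two that is at least $600WD/\delta$, so $T=\softO(1/\eps)$.

\begin{lemma}\label{lem:draws}
All $T$ rounds of one class can be implemented in either of the following ways.
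\begin{enumerate}
\item[(a)] With $m=T$, using $\softO(T^2)$ bit operations.
The resulting run of all classes is within total variation distance $1/8$ of a run that draws the pairs independently from the exact distributions $\rho_t$ and $\pi_t$.
\item[(b)] Deterministically, with $m$ the least power of two that is at least $KT$, using $\softO(T^3)$ bit operations.
All test distances $\bar\xi_t,\xi_t$ are at most $2/T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
By Lemma~\ref{lem:assemble}, it suffices to obtain $R\le\delta$.
In the deterministic implementation, \eqref{eq:form} gives $|\E_{\pi_t}g_t-\E_{\widehat\pi_t}g_t|\le3\xi_t\le6/T$.
Lemma~\ref{lem:regret} then gives $R\le W(10D+7)/T\le\delta$.

For the randomized implementation, first suppose that the draws are exact.
Given the past and the trial lists, an agent's played list is unbiased and independent of $g_t$.
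The last difference in Lemma~\ref{lem:regret} thus has mean zero.
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} says that the empirical distribution function of $m$ independent samples has uniform error greater than $x$ with probability at most $2e^{-2mx^2}$.
Integrating this bound for each of the three families of tests gives $\E\bar\xi_t^2,\E\xi_t^2\le3/m$.
Hence $\E R\le W(10D+27)/T\le\delta/16$.
Since $R\ge0$, Markov's inequality and Lemma~\ref{lem:draws}(a) show that the actual run has $R\le\delta/2$ with probability at least $3/4$.

To certify a run, compute the quantity $R'$ obtained from $R$ by maximizing only over the final active pairs.
This exact calculation takes $\softO(K^2+mT)=\softO(T^2)$ operations per class.
Moving a pair down to its final active pair lowers $\sum_tg_t$ by at most $2$, so $R'\le R\le R'+2W/T$.
Repeat the run until $R'\le\delta/2$.
The accepted run has $R\le\delta$, and the expected number of runs is at most $4/3$.

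The matching at a node depends only on its class and on whether it is a left or right child.
All matchings can therefore be computed and stored in $\softO(k_*J)$ operations.
The number $J$ is a power of two, so a draw uses $\log_2J$ random bits and one traversal of the tree.
\end{proof}

\subsection{Transferring the distributions to the original budgets}\label{sec:transfer}

The working budgets differ from $p-\tau$ and $q+\tau$ only if $|\tau|<\sigma_0$.
In that case, there are so many scales between $\sigma_0$ and $1$ that some range of scales carries little probability.
We empty this range and shrink everything below it.

\begin{lemma}\label{lem:transfer}
Suppose that $b<1$ or $\max_i\hv_i\le1/2$.
The distributions from Lemma~\ref{lem:solve} can be converted, within the same time bounds, into distributions $\nu_A$ on $\X(p-\tau)$ and $\nu_B$ on $\X(q+\tau)$ with
\[
 U_{\hv}(\nu_A;q+\tau)\le1-\val_A+2\delta,\qquad
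 U_{\hv}(\nu_B;p-\tau)\le1-\val_B+2\delta .
\]
\end{lemma}

\begin{proof}
Assume $|\tau|<\sigma_0$, since otherwise no change is needed.
Fix one of the two distributions.

\emph{Emptying a range of scales.}
The ranges $(H^{-r},H^{1-r}]$, for $r=1,\dots,1/\delta$, are disjoint.
Choose a battlefield with probabilities $\hv$ and a uniform entry $z$ of its list of supplies.
For some $r$, the probability that $\|z\|$ lies in range $r$ is at most $\delta$.
One pass through the shared lists finds such an $r$.
Replace every bid with $\|z\|$ in this range by zero.
This lowers $\Phi$ by at most $\delta$.

Put $\alpha=H^{-r}\ge\sigma_0$ and $\Gamma=H\alpha/M$.
Then $\Gamma\le1$ is a power of two and $\Gamma\ge(n+2)\alpha$.
By the definition of $\F$, every bid with $\|z\|>H\alpha$ is a multiple of $\Gamma$.
Every other remaining bid is within $\alpha$ of an integer.
Thus each bid has a unique form $z=z_0+o$ with $z_0\in\Gamma\mathbb Z$ and $|o|\le\alpha$.

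\emph{Shrinking the small offsets.}
For $0\le\lambda\le1$, replace each bid by $z_0+\lambda o$, and replace the budgets by $p-\lambda\tau'$ and $q+\lambda\tau'$.
Call the resulting distribution $\mu^\lambda$.
Consider a difference of two bids, or a sum of one bid per battlefield minus either budget, always allowing zero as a bid.
Each such quantity has the form $Z+\lambda o$ with $Z\in\Gamma\mathbb Z$ and $|o|\le(n+1)\alpha<\Gamma$.
Its sign is therefore the same for all $\lambda\in(0,1]$.

These signs determine feasibility.
They also determine $\Phi$, because an opponent who wins ties loses nothing by bidding only zero or bids in the support.
So, for every $\lambda\in(0,1]$, the distribution $\mu^\lambda$ is feasible and has $\Phi\ge\val-2\delta$ at the corresponding budgets.
If $\tau\ne0$, take $\lambda=\tau/\tau'$ for both players.

\emph{The case $\tau=0$.}
Here $\tau'>0$.
Player $A$ keeps its distribution, since its own budget increases and the opposing budget decreases.
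Player $B$ uses $\mu^0$, which is feasible by continuity.

Fix $x\in\X(p)$.
We claim that some $x'$ with $\sum_ix_i'<p$ earns from strict wins against $\mu^0$ at least the full payoff of $x$, including ties.
If $\sum_ix_i<p$, raise every coordinate slightly.
Otherwise, let $t_i=\hv_i\Prob_{y\sim\mu^0}(y_i=x_i)$.
There is a $j$ with $x_j>0$ and $t_j\le\frac12\sum_it_i$:
\begin{itemize}
\item If $x$ has at least two positive coordinates, take one with the smallest $t_j$.
\item If $x_j=p>q$, then $t_j=0$.
\item If $x_j=p=q$, then $b=1$ and $\hv_j\le1/2$.
A tie on battlefield $j$ forces ties on all the others, so $t_j\le\sum_{i\ne j}t_i$.
\end{itemize}
Lower $x_j$ slightly, keeping all its strict wins, and raise the other coordinates by much less.
This proves the claim.

For sufficiently small $\lambda>0$, the vector $x'$ lies in $\X(p-\lambda\tau')$ and retains these strict wins against $\mu^\lambda$.
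Their expected value is therefore at most $1-\val_B+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first obtain strategies for the values $\hv$ and the budgets $1$ and $b$ such that
\begin{equation}\label{eq:rounded}
 U_{\hv}(\nu_A;b)+U_{\hv}(\nu_B;1)\le1+16\delta .
\end{equation}
If $b=1$ and some $\hv_j>1/2$, both players bid everything on battlefield $j$.
Every other allocation loses that battlefield, so both terms equal $1/2$.
In all other cases, apply Lemmas~\ref{lem:solve} and~\ref{lem:transfer}, and multiply the bids by $(1+b)/N$.
Theorem~\ref{thm:finite} gives \eqref{eq:rounded}.

Return $\mu_A=\mathcal L(\nu_A)$ and $\mu_B=\mathcal L(\nu_B)$.
By Lemma~\ref{lem:values}, these strategies are feasible and
\[
 U_v(\mu_A;b)+U_v(\mu_B;1)\le1+22\delta<1+\eps .
\]
They form an $\eps$-Nash equilibrium by \eqref{eq:security}.

Rounding the values, building the tree, finding $q/N$, and rounding the working budgets take $\softO(L+1/\eps)$ bit operations.
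The rest of the computation is covered by Lemmas~\ref{lem:solve} and~\ref{lem:transfer}.
The input numbers enter only $\softO(n)$ arithmetic operations, which gives the real-RAM bounds stated in the introduction.

A draw follows the matchings, transforms each bid as in Lemma~\ref{lem:transfer}, rescales, and applies $\mathcal L$.
The bids passed to $\mathcal L$ have a common denominator of $\softO(L+E)=\softO(L+1/\eps)$ bits, and the numbers $r_j$ have a common denominator of $O(\log(n/\eps))$ bits.
Each quantity used by $\mathcal L$ comes from their prefix sums by a constant number of further operations.
A draw therefore takes $\softO(n)$ arithmetic operations on numbers of $\softO(L+1/\eps)$ bits, and $O(\log(n/\eps))$ random bits.
\end{proof}

\section{Conclusion}

An $\eps$-Nash equilibrium of any two-player continuous Blotto game with common values can be computed in expected time $\softO(L+\eps^{-8/3})$.
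The bound is $\softO(L+\eps^{-2})$ when the number of distinct values is polylogarithmic.
We have not obtained the latter bound for all value vectors, and our deterministic algorithm is slower by a factor $1/\eps$.

We also prove no matching lower bound.
Quadratic time is the cost of the standard dynamic program for a single approximate best response on a fixed number of battlefields.
However, that program rests on $(\min,+)$-convolution, which now has a truly subquadratic algorithm~\cite{AVW26}, so the exponent $2$ may not be optimal.
Finally, Theorem~\ref{thm:finite} uses the constant-sum structure, and the question of \cite{BG26a} about player-specific values is not settled here.

\appendix
\section{Implementation and proof of Lemma~\ref{lem:draws}}\label{app:draws}

\subsection{Numbers and step functions}

Store an element of $\F\cap[0,2N]$ as its nearest integer together with the exponent and mantissa of its offset.
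This takes $O(\log(n/\eps))$ bits.
Comparison and $\oplus$ are ordinary floating-point operations and cost $\softO(1)$.
In particular, if one offset is smaller than the spacing of $\F$ around the other, only its sign affects the rounded sum.
On either side of an integer, there are $M$ nonzero offsets with spacing $2^{-E}$, followed by $M/2$ offsets for each doubling of the spacing.
Converting between an element and its position in sorted order therefore also costs $\softO(1)$.

Use a bisection tree on $\Sset$ for the functions $f^1,f^2$, and one on $\F\cap[0,2N]$ for $f^3$.
Repeat singleton intervals so that all leaves have depth $D$.
Each function arising in a round is a nonnegative combination of $O(m)$ steps $\ind\{\,\cdot\ge z\}$, with total coefficient at most one.
The same holds for $s\mapsto f_t^j([s]_t)$: move each step up to the first active point at or above it, and drop the step if there is none.

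Each step is the sum of the indicators of at most $D+1$ tree intervals, and each point lies in $D+1$ tree intervals.
We store only the intervals that have received a coefficient and their ancestors.
Adding a step or evaluating a cumulative function then costs $\softO(1)$.
These calculations are exact, since an agent's coefficients have a common denominator of $O(\log(n/\eps))$ bits.

By \eqref{eq:weights}, an active pair has weight $n_sn'_{s'}e^{\eta\psi(s,s')}$ under $\rho_t$.
Here $n_s$ and $n'_{s'}$ are the sizes of its two intervals, and
\[
 \psi(s,s')=F^1(s)+F^2(s')-F^3(s\oplus s'),
\]
where $F^j(s)=\sum_{r<t}f_r^j([s]_r)$ for $j=1,2$ and $F^3=\sum_{r<t}f_r^3$.
For $\pi_t$, add $\bar g_t$ to $\psi$.
These exponents have magnitude $O(T)$.
Using a mantissa and a binary exponent, we can evaluate a weight to any relative error that is inverse polynomial in $n/\eps$ in $\softO(1)$ bit operations.

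\subsection{The randomized implementation}

\paragraph{Delayed weights.}
For each $F^j$, maintain a delayed copy $F^j_\circ$.
A coefficient added to a tree interval first enters a buffer for that interval.
When the buffer reaches $1/(D+1)$, we \emph{flush} it by adding its contents to $F^j_\circ$ on that interval.
Thus $0\le F^j-F^j_\circ\le1$.
The buffers of one function receive at most $(D+1)T$ in total, so there are $O(D^2T)$ flushes.
Define $\psi_\circ$ from the delayed copies, and call $n_sn'_{s'}e^{\eta\psi_\circ(s,s')}$ the delayed weight of an active pair.

\paragraph{The quadtree.}
A \emph{cell} is a product $I\times I'$ of tree intervals of equal depth that contains an active pair.
Each cell has at most four child cells.
The cells at one depth form a grid with at most $K$ rows and $K$ columns.
For each cell, store the total delayed weight of its active pairs divided by $e^{\eta\psi_\circ(\min I,\min I')}$.
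This ratio can be computed from the ratios of its children in $\softO(1)$ operations.

A flush adds a constant to $\psi_\circ$ on the difference of two sets, each of the form $\{s\ge z\}$, $\{s'\ge z\}$, or $\{s\oplus s'\ge z\}$.
These sets are upward closed in both coordinates.
Say that such a set \emph{cuts} a cell if it contains the cell's upper corner but not its lower corner.
The ratio of a cell that neither set cuts is unchanged.

Two cells at the same depth cannot both be cut by one set if one lies strictly above the other in both coordinates.
Each diagonal of the grid thus contains at most one cut cell, giving fewer than $2K$ per depth.
The parent of a cut cell is also cut.
We can therefore find all cut cells from the root and recompute their ratios from the bottom up in $\softO(K)$ operations.

Bisecting an interval of a partition creates one active point and changes the interval size of another.
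This creates or changes at most $2K$ cells per depth, which are handled in the same way.
There are at most $2K$ bisections.
The total cost of maintaining the quadtree is $\softO(KT)=\softO(T^2)$.

\paragraph{Sampling.}
Descend from the root, choosing each child in proportion to its total delayed weight.
This gives an active pair.
Let $\psi^*$ be $\psi$ when sampling from $\rho_t$, and $\psi+\bar g_t$ when sampling from $\pi_t$.
Then $-2\le\psi^*-\psi_\circ\le4$.
Accept the pair with probability $e^{\eta(\psi^*-\psi_\circ-4)}\in[e^{-2},1]$.
In exact arithmetic, an accepted pair has the required distribution.

Rounding errors do not accumulate over time.
Each stored ratio is computed afresh from its children, and its exact value stays constant until it is next recomputed.
If one recomputation has relative error at most $\zeta\le1/D$, induction on height bounds the relative error of every ratio by $O(D\zeta)$.
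Make each random choice with $\lceil\log_2(1/\zeta)\rceil$ bits, and return $(0,0)$ after $\lceil e^2\ln(1/\zeta)\rceil$ rejections.
Given any history, one draw then has total variation error $O(D^2\zeta)$.

A run makes $O(nT^2)$ draws in total.
Taking $\zeta$ inverse polynomial in $n/\eps$ makes the sum of these errors at most $1/8$, at cost $\softO(1)$ per draw.
Each class makes $2T^2$ draws and inserts $O(T^2)$ steps.
This proves part~(a).

\subsection{The deterministic implementation}

In each step, evaluate the weights of all active pairs, of which there are at most $K^2$.
Round the normalized weights to a distribution with a common denominator of $O(\log(KT))$ bits and total variation error at most $1/T$.
Arrange the pairs in lexicographic order as consecutive subintervals of $[0,1)$, with these probabilities as lengths.
Select the pairs at the points $(r+1/2)/m$, for $0\le r<m$.

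For a fixed first coordinate, each test set consists of a final segment of the second coordinates.
A test set is therefore a union of at most $K$ intervals in $[0,1)$.
The fraction of selected points in an interval differs from its length by at most $1/m$.
The test distance is thus at most $1/T+K/m\le2/T$.
A round costs $\softO(K^2+m)=\softO(T^2)$ bit operations, which proves part~(b).
\qed

\end{document}
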